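# The asymptotic linear programming bound for binary self-dual codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every binary self-dual code of length $n$ has minimum distance at most $(\delta_*+o(1))n$, where $\delta_*=0.164596\ldots$ is given by an explicit integral. This improves the constant $0.165629\ldots$ of Krasikov–Litsyn and Rains. We also prove that $\delta_*$ is the exact limit of the linear programming bound given by Gleason's theorem.

## 1. Introduction

How large can the relative distance $d/n$ of a long binary self-dual code be? The Gilbert–Varshamov argument gives codes with $d/n\to0.110\ldots$ (see [RS]). The known upper bounds on $\limsup d/n$ are as follows.

| Bound | Doubly-even codes | All self-dual codes |
|---|---|---|
| $1/6$ | Mallows–Sloane [MS] | Rains [R1] |
| $0.166315\ldots$ | Krasikov–Litsyn [KL1] | |
| $(1-5^{-1/4})/2=0.165629\ldots$ | Krasikov–Litsyn [KL2] | Rains [R2] |

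Rains [R2] also studied the use of any fixed number of linear relations from invariant theory. This improves the bound on $d$ by a term of order $\sqrt n$ but leaves the constant unchanged. To my knowledge the constant has not been improved since. For unrestricted codes of rate $1/2$, Salmon [S] recently showed that Delsarte's bound is exactly $1/2-1/\pi=0.1816\ldots$.

For $0\le x\le1$ put
$$u(x)=\cos\left(\tfrac13\arccos x\right),\qquad F(x)=\frac1{u(x)(2u(x)-1)},$$
and define
$$\bar F=\frac1\pi\int_0^1\frac{F(x)\,dx}{\sqrt{x(1-x)}},\qquad \boxed{\delta_*=\frac12-\frac16\Big(\frac{27}4\Big)^{1/4}\bar F .}$$
Section 7 shows that $0.164596<\delta_*<0.164597$.

**Theorem 1.** Every sequence of binary self-dual codes, singly or doubly even, with lengths $n\to\infty$ satisfies $\limsup d/n\le\delta_*$.

For $8\mid n$, a *formal enumerator* is a form $W=\sum A_kx^{n-k}y^k$ with $A_0=1$ and all $A_k\ge0$ that lies in Gleason's ring
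$$\mathbb R[x^8+14x^4y^4+y^8,\ x^4y^4(x^4-y^4)^4].$$
Its distance is the least $k>0$ with $A_k\neq0$. Let $d_{LP}(n)$ be the largest such distance. This is the linear programming bound for doubly-even self-dual codes.

**Theorem 2.** $d_{LP}(n)/n\to\delta_*$ as $n\to\infty$ through multiples of $8$.

A formal enumerator equals its own shadow transform. So the MacWilliams identities, together with nonnegativity of the weight and shadow distributions, cannot give a smaller constant than Theorem 1.

**Method.** The shadow relation in Step 1 of Section 5 is a variant of an argument of Borello and Nebe [BN, §5] for semi self-dual codes, which builds on [CS, R1]. They subtract a suitable polynomial from the weight enumerator and compute a Bürmann–Lagrange coefficient of the difference in two ways. One way uses the minimum distance. The other expresses it as a positive combination of shadow coefficients.

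Such a coefficient is a contour integral with a product of basic invariants in the denominator. We replace that product by a transcendental function which solves a free boundary problem.

The comparison with the binomial distribution is in the spirit of [KL1, KL2], and the use of saddle points to prove positivity follows [R2]. The lower bound in Theorem 2 adapts the mass concentration argument of [O] and [S] to a three-term functional equation.

## 2. A mixed boundary value problem

Let $\mathcal G$ be the unitary group of order 192 generated by
$$(x,y)\mapsto(x+y,x-y)/\sqrt2\quad\text{and}\quad(x,y)\mapsto(x,iy).$$
By Gleason's theorem, its invariant ring is the complexification of the ring above [RS]. It acts on the Riemann sphere as the rotation group of the octahedron with vertices $0,\infty,\pm1,\pm i$. Adjoining complex conjugation gives the full octahedral group $\mathcal O$, whose mirrors cut the sphere into 48 triangles.

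Put
$$a=\sqrt2-1,\qquad c=e^{i\pi/4},\qquad b=(2-\sqrt3)^{1/2}c .$$
The sector $\{|\eta|\le1,\ 0\le\arg\eta\le\pi/4\}$ consists of three closed triangles,
$$\Delta_0=(0,a,b),\qquad\Delta_1=(1,a,b),\qquad\Delta_2=(1,c,b).$$
The side $ab$ lies on the circle $|1+\eta|=\sqrt2$. Let $K=\Delta_1\cup\Delta_2$, a quadrilateral with vertices $a,1,c,b$.

For a real function $\phi$ write
$$\hat\phi(z)=\phi(z)-\tfrac12\log(1+|z|^2).$$
Suppose $\phi=\operatorname{Re}\Phi$ with $\Phi$ holomorphic. Then $\hat\phi$ has zero normal derivative

- on a ray from $0$ exactly when $z\Phi'$ is real there;
- on $|1+z|=\sqrt2$ exactly when $\operatorname{Re}((1+z)\Phi')=\frac12$ there.

In either case, reflecting $\hat\phi$ evenly continues $\phi$ harmonically.

**Lemma 3.** There is a function $V$, holomorphic near each point of $K\setminus\{b\}$, with $V$ and $V'$ continuous on $K$, such that $v=\operatorname{Re}V$ and $\psi=\eta V'$ have the following properties.

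1. $v=0$ on the arc $1c$, and $\hat v$ has zero normal derivative on the other three sides.
2. $\psi(1)=\delta_*$.
3. If $\eta_1\in\Delta_1$ and $\eta_2\in\Delta_2$ are mirror images, then $\hat v(\eta_2)\le\hat v(\eta_1)$.
4. $\operatorname{Im}\psi>0$ inside $K$. Along $a\to1\to c\to b$, the function $\psi$ is real and increases strictly from $a^2/(1+a^2)$ to $|b|^2/(1+|b|^2)$.

*Proof.* **(1)** Let $f=1+14\eta^4+\eta^8$, so that $|f|/(1+|\eta|^2)^4$ is $\mathcal O$-invariant. Klein's octahedral function $108\eta^4(1-\eta^4)^4/f^3$ maps each triangle conformally onto a half-plane. It takes the values $0,1,1,\infty$ at $1,a,c,b$. Hence its square root
$$\zeta=\sqrt{108}\,\eta^2(1-\eta^4)^2f^{-3/2}$$
maps $K$ conformally onto the lower half-plane, sending $a,1,c,b$ to $1,0,-1,\infty$. The reflection exchanging $\Delta_1$ and $\Delta_2$ becomes $\zeta\mapsto-\bar\zeta$.

For $\eta=e^{i\theta}$ put $u=(3/(4-\sin^22\theta))^{1/2}$. Then $|f|=12/u^2$ and $-\zeta=4u^3-3u$, so $u=u(-\zeta)$.

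The map $\xi=\sqrt{\zeta/(1+\zeta)}$ takes the sphere slit along $[-1,0]$ onto the right half-plane. The Green function of the slit sphere with pole at $\infty$ is
$$g(\zeta)=\log\left|\frac{1+\xi}{1-\xi}\right|.$$
Let $w_0$ be the bounded harmonic function on the slit sphere with boundary values
$$w_0(-x)=-\tfrac18\log(12/u(x)^2)\qquad(0\le x\le 1).$$
Set
$$w=w_0+\tfrac1{12}g,\qquad v=\tfrac18\log|f|+w(\zeta(\eta)).$$
Then (1) holds, because $w(\bar\zeta)=w(\zeta)$.

Let $V$ be holomorphic with real part $v$. Schwarz reflection extends it across the sides and the three right-angled corners. Near $b$, the function $V$ equals $\frac16\log(\eta(1-\eta^4))$ plus a holomorphic function of $1/\zeta$. Since $1/\zeta$ is $(\eta-b)^{3/2}$ times a holomorphic function, $V'$ is continuous at $b$.

**(2)** On the boundary $\xi=i\tau$ we have $x=-\zeta=\tau^2/(1+\tau^2)$. Poisson's formula and integration by parts give
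$$\frac{\partial w_0}{\partial\operatorname{Re}\xi}\Big|_{\xi=0}
=\frac2\pi\int_0^\infty\frac{w_0(-x)-w_0(0)}{\tau^2}\,d\tau
=\frac1{2\pi}\int_0^1\sqrt{\frac{1-x}x}\,\frac{u'}u\,dx .$$
From $1-x=(1-u)(2u+1)^2$ and $u'=1/(12u^2-3)$ we get $(1-x)u'/u=(F-1)/3$. So this derivative is $(\bar F-1)/6$. The term $g/12$ contributes a further $1/6$.

Finally, $\xi\sim(27/4)^{1/4}(1-\eta)$ as $\eta\uparrow1$, and $f'(1)/f(1)=4$. Therefore $\psi(1)=\frac12-(27/4)^{1/4}\bar F/6=\delta_*$.

**(3)** We must show that $w(\zeta)\ge w(-\bar\zeta)$ for $\operatorname{Re}\zeta\ge0$. The difference is bounded and harmonic on the right half-plane minus $[0,1]$, and it vanishes on the imaginary axis. We have $w_0\ge w_0(0)$ and $u'/u\le1/5$. Hence for $0\le x\le1$,
$$w(x)-w(0)\ge\tfrac16\operatorname{arsinh}\sqrt x\ge\tfrac x{20}\ge w(-x)-w(0).$$
The maximum principle gives the claim. The same argument gives
$$g(\zeta)\ge g(-\bar\zeta)\qquad(\operatorname{Re}\zeta\ge0).\tag{2.1}$$

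**(4)** By (1), $\psi$ is real on the sides $a1$, $1c$ and $cb$. The gradient of $\hat v$ vanishes at $a$ and at $b$, which gives the stated values there.

Suppose $\operatorname{Im}\psi$ has a negative minimum on $K$. It is attained at an interior point $\eta$ of the side $ab$. Put $\lambda=1+\eta$ and $B=\lambda V'$, so that $\psi=B\eta/\lambda$. On $ab$ we have $\operatorname{Re}B=\frac12$, and therefore $\lambda B'$ is real there.

The region $K$ lies outside the circle $|\lambda|=\sqrt2$. So at the minimum, $\lambda\psi'=i\kappa$ with $\kappa\ge0$. Taking imaginary parts in the identity
$$\lambda^2\psi'/\eta=\lambda B'+B/\eta$$
gives $\operatorname{Im}(B/\eta)=\kappa\operatorname{Re}(1+1/\eta)\ge0$. Thus $0<\arg\eta\le\arg B<\pi/2$. Also $0<\arg(\eta/\lambda)<\pi/4$. It follows that $\operatorname{Im}\psi>0$ at $\eta$, a contradiction.

So $\operatorname{Im}\psi\ge0$, and the inequality is strict inside $K$ because $\psi$ is not constant. Hopf's lemma and the Cauchy–Riemann equations give the monotonicity. ∎

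## 3. The free boundary

Put
$$\rho_*=\frac{\delta_*}{1-\delta_*},\qquad s_*=\frac{1-\rho_*}{1+\rho_*}=1-2\delta_*>\frac12 .$$
For $0\le\theta\le\pi/4$ define $\rho(\theta)=\psi(e^{i\theta})/(1-\psi(e^{i\theta}))$, and extend $\rho$ to an even function of period $\pi/2$. By Lemma 3 it is real-analytic and
$$\rho_*=\rho(0)\le\rho(\theta)<2-\sqrt3<a.$$

Let $\Omega_0=\{re^{i\theta}:0\le r\le\rho(\theta)\}$. Its images under $\mathcal O$ are six disjoint closed *caps* $\Omega_z$, one around each vertex $z$ of the octahedron. Let $D$ be the complement of their union. It is a bounded plane domain.

**Lemma 4.** There is a continuous function $U$ on $\mathbb C$, of class $C^1$ away from the vertices, with the following properties.

1. $\hat U$ is $\mathcal O$-invariant, $U$ is harmonic on $D$, and $U(y)=\log(1+|y|)$ on $\Omega_0$.
2. $U(re^{i\theta})$ is nondecreasing in $\theta\in[0,\pi/4]$, and $U_{\theta\theta}>0$ at the real points of $(\rho_*,s_*)$.
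3. On $[\rho_*,s_*]$, $U(r)$ is a strictly concave function of $\log r$, with slope decreasing from $\delta_*$ to $0$. On $[s_*,1]$ it equals $\log\sqrt2$.
4. If $24\mid n$, there is a function $\Psi$, holomorphic on $D$ and continuous on $\overline D$, with $|\Psi|=e^{nU}$. It is positive on $(\rho_*,s_*)$ and satisfies $\Psi(iy)=\Psi(y)=y^n\Psi(1/y)$.

*Proof.* **(1)** We take a Legendre transform of $V$. Define
$$Y(\eta)=\frac{\psi}{\eta(1-\psi)}.$$
On $ab$ use $\lambda$ and $B$ as above, and put
$$Z=\lambda(1-\psi)=\lambda-\eta B=\lambda\bar B+B.$$
Here $Z\ne0$, since $\operatorname{Re}(\lambda/\eta)>\frac12=\operatorname{Re}B$. Together with Lemma 3(4), this shows that $Y$ is finite throughout $K$. On $ab$ we have
$$Y=B/Z,\qquad Z+B=\lambda\bar Z,\qquad 1+Y=\lambda\bar Z/Z.\tag{3.1}$$

The image of $\partial K$ under $Y$ therefore consists of four paths:

- The side $a1$ goes from $a$ to $\rho_*$ within $\mathbb R$.
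- The arc $1c$ goes to the curve $\rho(\theta)e^{-i\theta}$.
- The side $cb$ goes from the end of that curve to $\bar b$ within the line $\bar c\,\mathbb R$.
- The side $ba$ goes from $\bar b$ to $a$ within the circle $|1+y|=\sqrt2$. It avoids the point $-1-\sqrt2$, since $\operatorname{Im}(\eta Y)\ge0$.

Let $\Delta^*$ be the complex conjugate of $\Delta_0\setminus\operatorname{int}\Omega_0$. Within these lines and curves, $Y(\partial K)$ is homotopic to $\partial\Delta^*$. By the argument principle and the open mapping theorem, $Y$ maps the interior of $K$ conformally onto that of $\Delta^*$. By Carathéodory's theorem it is a homeomorphism of the closures.

Define $\Phi$ on $\Delta^*$ by $\Phi(Y(\eta))=-\log(1-\psi(\eta))-V(\eta)$, and let $U=\operatorname{Re}\Phi$. Differentiation gives
$$Y\,\Phi'(Y)=\psi .$$
This is real on the two straight sides. On the circular side, (3.1) gives
$$\operatorname{Re}\big((1+Y)\Phi'\big)=\operatorname{Re}(\eta\bar Z)=\operatorname{Re}(Z+B-\bar Z)=\tfrac12 .$$
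So $\hat U$ has zero normal derivative on all three mirrors, and reflection extends $U$ harmonically to $D$. The points where mirrors cross are removable singularities, by boundedness.

On the fourth side $v=0$ and $\psi=|y|/(1+|y|)$. Hence both $U$ and its gradient agree there with those of $\log(1+|y|)$. Extend $U$ by this formula to $\Omega_0$, and by invariance to the other caps. In particular,
$$U=\log(1+|y|)\ \text{ on }\Omega_\infty,\qquad U=\log\frac{|1+y|+|1-y|}{\sqrt2}\ge\log\sqrt2\ \text{ on }\Omega_{\pm1}.\tag{3.2}$$

**(2)** The sector $0\le\theta\le\pi/4$ meets only the caps $\Omega_0,\Omega_1,\Omega_\infty$. On these the explicit formulas give $U_\theta\ge0$. On the two bounding rays, $U_\theta=0$ in $D$ by symmetry. Since $U_\theta$ is harmonic on $D$, it is nonnegative throughout the sector.

It is not identically zero on the connected set $D$, because it equals $-\operatorname{Im}\psi$ on $\Delta^*$. Hopf's lemma now gives $U_{\theta\theta}>0$ on $(\rho_*,s_*)$.

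**(3)** This follows from (2), Laplace's equation, and the formulas on $\Omega_0$ and $\Omega_1$.

**(4)** The harmonic function $U-\frac16\log|y(1-y^4)|$ on $D$ is $\mathcal O$-invariant. Its fluxes through the six boundary curves are equal and sum to zero, so they all vanish. It is therefore the real part of a single-valued holomorphic function $\chi$, which we may take real on $(\rho_*,s_*)$.

Each rotation changes $\chi$ by a constant, and that constant is zero because the rotation has finite order. Take $\Psi=(y(1-y^4))^{n/6}e^{n\chi}$. ∎

Let $h(\omega)=-\omega\log\omega-(1-\omega)\log(1-\omega)$. By (3), $U$ lies strictly below its tangent at $\rho_*$, as a function of $\log r$. Thus
$$U(r)<h(\delta_*)+\delta_*\log r\le\log(1+r)\qquad(\rho_*<r\le1).\tag{3.3}$$

## 4. The upper bound for formal enumerators

Fix $\delta_*<\delta_1<\delta_2<1/3$. Consider a sequence of forms $W=\sum A_kx^{n-k}y^k$ with $n\to\infty$, $A_0=1$, $A_k=A_{n-k}\ge0$, and distance at least $\delta_2n$. Put
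$$\Pi(p)=2^{n/2}\sum_{0<k<n}A_kp^k(1-p)^{n-k},\qquad M=\max_{0\le p\le1}\Pi(p).$$

**Lemma 5.** It is impossible that $\Pi(p)=1+o(M+1)$ uniformly on $[\delta_1,1/2]$.

*Proof.* The function $\Pi$ is symmetric about $1/2$ and nondecreasing on $[0,\delta_2]$. So its maximum is attained in $[\delta_2,1/2]$. The hypothesis then gives $M=1+o(1)$, and hence $\Pi(\delta_1)=1+o(1)$. But termwise comparison gives
$$\Pi(\delta_1)\le\left[\Big(\frac{\delta_1}{\delta_2}\Big)^{\delta_2}\Big(\frac{1-\delta_1}{1-\delta_2}\Big)^{1-\delta_2}\right]^n\Pi(\delta_2)\longrightarrow0,$$
since the bracket is less than $1$. ∎

Define
$$G=2^{n/2}(W-x^n-y^n)-(x+y)^n-(x-y)^n .$$
Then, for all complex $x,y$ and all $p\in[0,1]$,
$$|G(x,y)|\le(M+2)(|x|+|y|)^n,\qquad G(1-p,p)=\Pi(p)-1-(1-2p)^n.\tag{4.1}$$

Suppose the $W$ are formal enumerators. Then $G_1=G-(x+iy)^n-(x-iy)^n$ is $\mathcal G$-invariant, since $\mathcal G$ permutes the six subtracted $n$th powers.

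The function $|G_1(1,y)|e^{-nU(y)}$ is thus invariant under the octahedral rotations. It is at most $M+4$ on $\Omega_0$, hence on all the caps. Its logarithm is subharmonic on $D$, so it is at most $M+4$ everywhere.

By (3.3), $G_1(1-p,p)=o(M+1)$ uniformly on $[\delta_1,1/2]$. The terms $(1-2p)^n$ and $(1-p\pm ip)^n$ tend to zero uniformly there. This contradicts Lemma 5, so
$$\limsup d_{LP}(n)/n\le\delta_*.\tag{4.2}$$
In particular, Theorem 1 holds for doubly-even codes.

## 5. Proof of Theorem 1

Suppose the theorem fails. From a self-dual code with $d>2$, keep the words whose last two coordinates agree and delete those coordinates. This gives a self-dual code of length $n-2$ and distance at least $d-2$. Repeating at most eleven times, we obtain a sequence of codes with $24\mid n$ and $d\ge\delta_2n$, for some $\delta_2\in(\delta_*,1/3)$. We apply the notation of Section 4 to their weight enumerators.

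We use the following facts from [CS]. The form
$$W\Big(\frac{x+y}{\sqrt2},\frac{i(x-y)}{\sqrt2}\Big)=\sum S_jx^{n-j}y^j$$
is the weight enumerator of a coset of the code, its *shadow*. (For a doubly-even code this is the code itself.) All weights in the shadow are congruent to $n/2$ modulo $4$.

Hence $S_j=S_{n-j}\ge0$, $\sum S_j=2^{n/2}$, and $S_j=0$ unless $4\mid j$. Also $\sum_{j\le n/20}S_j\le1$, since $d>n/10$. From now on $j$ denotes a multiple of $4$.

Put $\ell_j=2^{n/2}S_j$ and
$$H(s)=G\Big(\frac{1+s}{\sqrt2},\frac{i(1-s)}{\sqrt2}\Big)=\sum_j\Big(\ell_j-4\binom nj\Big)s^j .$$
The substitution is unitary and induces an octahedral rotation, so
$$|H(s)|e^{-nU(s)}=|G(1,y)|e^{-nU(y)},\qquad y=i\,\frac{1-s}{1+s}.\tag{5.1}$$
By (4.1) and the MacWilliams invariance of $G$, the right side is at most $M+2$ for $y$ in $\Omega_0$, $\Omega_\infty$ or $\Omega_{\pm1}$. Therefore
$$|H|\le(M+2)e^{nU}\quad\text{on }\Omega_{\pm1}\text{ and }\Omega_{\pm i}.\tag{5.2}$$
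It remains to control the other two caps, where shadow words of low weight may make $H$ large.

Fix $\varepsilon\in(0,1/10)$, to be chosen in Step 3. Implied constants may depend on $\varepsilon$, but not on $n$ or on the code. Call $j$ *low* if $j\le(\delta_*-\varepsilon)n$, and *middle* if neither $j$ nor $n-j$ is low. Put
$$T=\max_{j\text{ middle}}\ell_j\Big/\binom nj,\qquad N=M+T+1,\qquad L(s)=\sum_{j\text{ low}}\ell_js^j .$$
The remaining indices exceed $3n/4$. On $\Omega_0$ their terms $\ell_j|s|^j$ sum to at most $2^n(2-\sqrt3)^{3n/4}\le1$. Since $|\Psi(s)|=(1+|s|)^n$ on $\partial\Omega_0$, we get
$$(H-L)/\Psi=O(N)\quad\text{on }\partial\Omega_0.\tag{5.3}$$

### Step 1. A positive relation for the low shadow weights

For $\rho_*<R\le s_*$, let $\Gamma_R$ be the oriented boundary of the set obtained from $\{|s|<R\}\cup\Omega_0$ by removing the other five caps. It has bounded length and is homologous to $\partial\Omega_0$ in $\overline D$. For low $j$ we claim that
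$$|s|^je^{-nU(s)}\le R^je^{-nU(R)}\qquad(s\in\Gamma_R).\tag{5.4}$$
There are three kinds of points on $\Gamma_R$.

- On $|s|=R$, use Lemma 4(2) and symmetry.
- On $\partial\Omega_0$ with $|s|\ge R$, use (3.3) and the fact that $r^j/(1+r)^n$ decreases for $r\ge\rho_*$.
- On another cap with $|s|\le R$, use $U(s)\ge\log\sqrt2\ge U(R)$, from (3.2) and Lemma 4(3).

Now let $R$ stay in a compact subset of $(\rho_*,s_*)$. The same three arguments then give (5.4) with a uniform exponential saving outside any fixed neighbourhoods of the points $\pm R,\pm iR$.

For low $j>n/20$, define $R_j$ by $R_jU'(R_j)=j/n$. By Lemma 4(3), these radii lie in a fixed compact subset of $(\rho_*,s_*)$. For $j\le n/20$ put $R_j=s_*$. Let
$$\mu_j=R_j^{\,j}e^{-nU(R_j)},\qquad I_j=\frac1{2\pi i}\oint_{\partial\Omega_0}\frac{s^j}{\Psi(s)}\,\frac{1+s^4}{1-s^4}\,\frac{ds}s .$$
Move the contour to $\Gamma_{R_j}$. By (5.4), $I_j=O(\mu_j)$. For $j\le n/20$ we have $\mu_j\le2^{-n/2}$, so
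$$\sum_{j\le n/20}\ell_j\mu_j\le1.$$

For the other low $j$, the four points $i^kR_j$ are nondegenerate saddle points of $s^j/\Psi$, and they contribute equally. Laplace's method gives, uniformly in $j$,
$$I_j=(4+o(1))\,\frac{1+R_j^4}{1-R_j^4}\,\frac{\mu_j}{\sqrt{2\pi n\,U_{\theta\theta}(R_j)}} .\tag{5.5}$$

The differential
$$\frac H\Psi\,\frac{1+s^4}{1-s^4}\,\frac{ds}s$$
is holomorphic on $D$ and invariant under $s\mapsto1/s$. In Cauchy's theorem on $D$, the curves $\partial\Omega_0$ and $\partial\Omega_\infty$ therefore contribute equally. The other four curves contribute $O(N)$, by (5.2).

With (5.3), this gives $\sum_{j\text{ low}}\ell_jI_j=O(N)$. Since $\ell_j\ge0$, (5.5) yields
$$\sum_{j\text{ low}}\ell_j\mu_j=O(n^{1/2}N).\tag{5.6}$$

### Step 2. Pointwise bounds

Let $s_0$ range over a fixed compact subset of $(\rho_*,s_*)$ or of $D\cap\{|s|=1\}$. Apply Cauchy's formula to $H/\Psi$ on $D$, and transfer the integral over $\partial\Omega_\infty$ to $\partial\Omega_0$ by $s\mapsto1/s$. By (5.2) and (5.3),
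$$\frac{H(s_0)}{\Psi(s_0)}=O(N)+\sum_{j\text{ low}}\frac{\ell_j}{2\pi i}\oint_{\partial\Omega_0}\frac{s^j}{\Psi(s)}\Big(\frac1{s_0-s}+\frac1{s(1-ss_0)}\Big)ds .$$

Move the $j$th contour to $\Gamma_{R}$, where $R\le s_*$ is chosen with $|R-R_j|\le2/n$ and $\big|R-|s_0|\big|\ge1/n$. The kernel is $O(n)$ on this contour, and $R^je^{-nU(R)}=O(\mu_j)$. So the new integral is $O(n\mu_j)$, by (5.4).

If $R>|s_0|$, the move crosses the pole at $s_0$ and adds the term $\ell_js_0^j/\Psi(s_0)$. Summing with (5.6), we obtain
$$\Big|H(s_0)-\sum_{j\in J}\ell_js_0^j\Big|=O\big(n^{3/2}Ne^{nU(s_0)}\big).\tag{5.7}$$
Here $J$ is a set of low indices, and $J$ is empty if $|s_0|=1$.

### Step 3. The middle shadow weights

Fix $r\in(\rho_*,1]$. Use (5.7) if $r<s_*$, and (5.2) if $r\ge s_*$. Since all the $\ell_j$ are nonnegative, every middle $j$ satisfies
$$\ell_jr^j\le4(1+r)^n+O\big(n^{3/2}Ne^{nU(r)}\big).\tag{5.8}$$

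Put $\rho_1=\delta_1/(1-\delta_1)$ and
$$\sigma=\tfrac12\min_{\rho_1\le r\le1}\big(\log(1+r)-U(r)\big)>0 .$$
For each $\omega\in[\delta_*,1/2]$ there is an $r\in(\rho_*,1]$ with
$$h(\omega)+\omega\log r>\max\{U(r),\ \log(1+r)-\sigma\}.\tag{5.9}$$
Indeed, by (3.3) we may take $r=\omega/(1-\omega)$ if $\omega>\delta_*$, and $r$ slightly above $\rho_*$ if $\omega=\delta_*$.

Condition (5.9) is open in $\omega$. By compactness, there is an $\varepsilon\in(0,1/10)$ such that finitely many values of $r$ serve for all $\omega\in[\delta_*-\varepsilon,1/2]$, with a uniform positive margin. This is our choice of $\varepsilon$. It depends only on $\delta_1$.

Apply (5.8) with these values of $r$, using $\binom nj\ge e^{nh(j/n)}/(n+1)$ and $\ell_j=\ell_{n-j}$. We get $T\le4(n+1)e^{\sigma n}+o(N)$, and hence
$$N=O(M+ne^{\sigma n}).\tag{5.10}$$

### Step 4. Conclusion

Under (5.1), the interval $y\in[\rho_1,1/2]$ corresponds to a compact arc of $D\cap\{|s|=1\}$. So (5.7) and (5.10) give, on this interval,
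$$\frac{|G(1,y)|}{(1+y)^n}=O\big(n^{3/2}Ne^{-2\sigma n}\big)=o(M+1).$$
For $y\in[1/2,1]$, MacWilliams invariance and (4.1) give $|G(1,y)|\le(M+2)2^{n/2}$. Since $\sqrt2<3/2$, the ratio is $o(M+1)$ there too.

By (4.1), $\Pi(p)=1+o(M+1)$ uniformly on $[\delta_1,1/2]$. This contradicts Lemma 5 and proves Theorem 1. ∎

## 6. Proof of Theorem 2

Fix $0<\delta<\delta_*$. By (4.2), it suffices to show that formal enumerators of distance at least $\delta n$ exist for all large $n$ divisible by $8$. Suppose this fails for infinitely many such $n$.

**Duality.** Work in the space of real forms $\sum_{4\mid k}A_kx^{n-k}y^k$ with $A_k=A_{n-k}$. Consider the polyhedron defined by
$$A_0=1,\qquad A_k\ge0,\qquad A_k=0\ \text{ for }0<k<\delta n.$$
It is disjoint from the subspace of $\mathcal G$-invariants. Strict separation gives a functional $\sum t_kA_k$, with $t_k=t_{n-k}$, that vanishes on the invariants and satisfies
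$$t_0>0,\qquad t_k\ge0\ \text{ for }\delta n\le k\le n-\delta n.$$
Normalize it so that $\sum|t_k|\binom nk=1$, and put
$$P(x,y)=\sum_{4\mid k}t_k\binom nkx^{n-k}y^k .$$

Applying the functional to the $\mathcal G$-average of the $n$th power of a linear form gives $\sum_{\gamma\in\mathcal G}P\circ\gamma=0$. Here we use that $\mathcal G$ is closed under transposition. The form $P$ is invariant under the monomial subgroup of $\mathcal G$, which has index $3$. Hence
$$P(x,y)+P\Big(\frac{x+y}{\sqrt2},\frac{x-y}{\sqrt2}\Big)+P\Big(\frac{x+iy}{\sqrt2},\frac{x-iy}{\sqrt2}\Big)=0.\tag{6.1}$$

The function $m(\eta)=|P(1,\eta)|(1+|\eta|^2)^{-n/2}$ is invariant under the stabilizer of $\{0,\infty\}$ in $\mathcal O$. That stabilizer has fundamental domain $\Delta_0\cup\Delta_1\cup\Delta_2$. So for $\mathcal O$-equivalent points $\eta_k\in\Delta_k$, (6.1) gives
$$m(\eta_0)\le m(\eta_1)+m(\eta_2).\tag{6.2}$$

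**A maximum principle.** Fix $\varepsilon>0$ and put $v_\varepsilon=v+\varepsilon\,g\circ\zeta$ on $K$. This function tends to $+\infty$ at $b$. Extend $\hat v_\varepsilon$ to $\Delta_0$ by reflection in $ab$, and then to the closed unit disc by the symmetries $\eta\mapsto i\eta$ and $\eta\mapsto\bar\eta$.

By Lemma 3(1) and the symmetry of $g$, the function $v_\varepsilon$ is harmonic on the open disc minus the cross $X=\bigcup_k[0,i^kb]$. It vanishes on the unit circle. Hence
$$q=\log|P(1,\eta)|-nv_\varepsilon$$
is subharmonic off $X$ and is at most $0$ on the unit circle.

Let $Q=\max_Kq$. By (6.2), Lemma 3(3) and (2.1), we have $q\le Q+\log2$ on the whole disc.

Suppose $Q>0$, and let it be attained at $\eta^*\in K$. Since $|P(1,\eta^*)|\le1$, we have $v_\varepsilon(\eta^*)<0$. So $\eta^*$ avoids a neighbourhood of $b$ that depends only on $\varepsilon$.

Because $K\cap X=\{b\}$, the harmonic measure of $X$ seen from $\eta^*$, in the disc minus $X$, is at most some $\vartheta(\varepsilon)<1$. The two-constants theorem gives $Q\le\vartheta(\varepsilon)(Q+\log2)$. Thus $Q$ is bounded above independently of $n$, and
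$$|P(1,\eta)|\le C_\varepsilon e^{nv_\varepsilon(\eta)}\qquad(\eta\in K).\tag{6.3}$$

**Conclusion.** We have $v(1)=0$ and $\psi(1)=\delta_*>\delta$. So we can fix $r\in(|b|,1)$ with $v(r)<\delta\log r$.

Since $v_\theta=-\operatorname{Im}\psi\le0$, we have $v(re^{i\theta})\le v(r)$ for $0\le\theta\le\pi/4$. Take $\varepsilon$ small in (6.3) and use the symmetries of $P$. For some $\beta>0$ this gives
$$\max_{|\eta|=r}|P(1,\eta)|=O(r^{\delta n}e^{-\beta n}).$$

By Cauchy's inequality, $|t_k|\binom nk=O(e^{-\beta n})$ for $k<\delta n$. By symmetry the same holds for $k>n-\delta n$. All the other $t_k$ are nonnegative, so the normalization gives $P(1,1)=1-o(1)$.

But (6.1) at $(x,y)=(1,0)$ reads
$$t_0+2^{1-n/2}P(1,1)=0 .$$
Both terms are positive for large $n$. This contradiction proves Theorem 2. ∎

## 7. The value of the constant

We have $u(x)={}_2F_1\big(-\tfrac13,\tfrac13;\tfrac12;\tfrac{1-x}2\big)$, so $1-u$ is a power series in $1-x$ with nonnegative coefficients. Since $1-u<\frac12$ on $[0,1]$, the same holds for
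$$F=\big(1-(1-u)\big)^{-1}\big(1-2(1-u)\big)^{-1}.$$
Thus $F^{(8)}\ge0$ on $[0,1]$. By the standard error formulas, the four-point Gauss–Chebyshev rule is a lower bound for $\bar F$, and the five-point Lobatto–Chebyshev rule is an upper bound.

The values $F_k=F(\cos^2(k\pi/16))$ are as follows.

| $k$ | $F_k$ | $k$ | $F_k$ |
|---|---|---|---|
| 0 | 1 | 1 | 1.0128868 |
| 2 | 1.0519263 | 3 | 1.1178384 |
| 4 | 1.2101383 | 5 | 1.3237153 |
| 6 | 1.4433142 | 7 | 1.5396089 |
| 8 | 1.5773503 | | |

Therefore
$$1.248512<\frac{F_1+F_3+F_5+F_7}4\le\bar F\le\frac{F_0+2F_2+2F_4+2F_6+F_8}8<1.248514 .$$
Since $\frac16(27/4)^{1/4}=0.26864248\ldots$, we conclude that $0.164596<\delta_*<0.164597$.
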